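\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pp}{\tfrac{\pi}{2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniqueness and Hyperbolicity of Rapidly Oscillating Periodic Solutions to Wright's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count all periodic orbits of Wright's equation $y'(t)=-\alpha y(t-1)\{1+y(t)\}$ for every $\alpha>0$. For each integer $k\ge0$ there is exactly one orbit completing $k$ full periods per delay interval if $\alpha>\pp+2\pi k$, and there is none otherwise. For $k\geq1$ this orbit is hyperbolic. The case $k=0$ is known from the proofs of the conjectures of Wright and Jones. The cases $k\ge1$ confirm the conjecture that no branch of rapidly oscillating solutions has a fold. The main step is to show that $\alpha$ times the period of the slowly oscillating solution is strictly increasing. This reduces to excluding certain periodic solutions of an adjoint equation, which we do with a quadratic form for short periods and by counting sign changes for long periods.
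\end{abstract}

\begin{center}
{\bf\small Key words.} {\small Wright's Equation $\cdot$ Rapidly Oscillating Periodic Solutions $\cdot$ Delay Differential Equations $\cdot$ Period Function}
\end{center}

\section{Introduction}

The delay differential equation
\begin{equation}\label{eq:W}
y'(t)=-\alpha y(t-1)\{1+y(t)\},\qquad\alpha>0,
\end{equation}
has been a basic example of delayed negative feedback since the work of Wright \cite{Wr}. Its periodic solutions, always understood to be nonconstant, satisfy $y>-1$. We sort them by how fast they oscillate.

\begin{definition}
A periodic solution of minimal period $L$ has \emph{index} $k=\lfloor1/L\rfloor$. It is a \emph{slowly oscillating periodic solution (SOPS)} if a period consists of one positive and one negative arc, each longer than the delay. It is \emph{rapidly oscillating} if $k\ge1$.
\end{definition}

Jones proved that a SOPS exists for $\alpha>\pp$ and conjectured that it is unique \cite{Jo1,Jo2}. Uniqueness was proved for $\alpha\ge5.67$ by Xie \cite{Xie}, and for $\alpha\in[1.9,6.0]$ by Jaquette, Lessard and Mischaikow \cite{JLM}. Building on \cite{Le,BJ}, Jaquette \cite{Ja} settled the remaining range.

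A supercritical Hopf bifurcation occurs at each $\alpha=\pp+2\pi k$ \cite{CM}, and every periodic orbit lies on one of the resulting branches \cite{Ja}. This does not determine the number of orbits, because a branch with $k\ge1$ might turn back in $\alpha$. The following problem is left open in \cite{Ja}.

\begin{conjecture}\label{conj}
The branches of rapidly oscillating periodic solutions to \eqref{eq:W} have no folds.
\end{conjecture}

Bal\'azs and R\"ost \cite{BR} studied the periods on these branches near the Hopf points. L\'opez-Nieto \cite{LN} showed that each branch is parametrized by amplitude, which still allows folds in $\alpha$. For odd nonlinearities satisfying a concavity condition, uniqueness at every frequency and monotonicity of the period are known \cite{Cao,Kr,GK}, but the nonlinearity of Wright's equation is convex. We prove Conjecture~\ref{conj} in the following form.

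\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer. Equation \eqref{eq:W} has a periodic solution of index $k$ if and only if $\alpha>\pp+2\pi k$. This solution is unique up to time translation, and it is hyperbolic if $k\ge1$.
\end{theorem}

Thus \eqref{eq:W} has exactly $\lceil\frac{\alpha}{2\pi}-\frac14\rceil$ periodic orbits for every $\alpha>0$. The count rests on a property of the slow branch.

\begin{theorem}\label{thm:period}
Let $L(\alpha)$ be the period of the SOPS. Then $\alpha\mapsto\alpha L(\alpha)$ is a strictly increasing map of $(\pp,\infty)$ onto $(2\pi,\infty)$.
\end{theorem}

Putting $r=\alpha$ and $x(t)=\log(1+y(t/\alpha))$ turns \eqref{eq:W} into
\begin{equation}\label{eq:x}
x'(t)=1-N(t-r),\qquad N=e^x,
\end{equation}
and the period becomes $p=\alpha L$. We translate a SOPS so that $x>0$ on $(0,q)$ and $x<0$ on $(q,p)$. Its only critical points in a period are then the maximum at $r$ and the minimum at $q+r$. We use the following known facts.

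\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item Equation \eqref{eq:x} has no SOPS for $r\le\pp$ and exactly one for each $r>\pp$ \cite{BJ,Ja}.
\item These solutions form the branch born at the Hopf point $(r,p)=(\pp,2\pi)$ and depend continuously on $r$ \cite{Nu1,Ja,LN}. Along it $p/r$ is unbounded \cite{Nu2} and $q<2r+1$ \cite{JLM}.
\item A function of minimal period $p$ is a solution of index $k$ with delay $\alpha$ if and only if it is a SOPS with delay $r=\alpha-kp$ \cite[Theorem 1.2]{Ja}.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:adj} we reduce both theorems to a nondegeneracy property of SOPS. Section~\ref{sec:bounds} derives Fourier bounds for short periods and pointwise bounds for long periods. Section~\ref{sec:nondeg} shows that either set of bounds implies nondegeneracy, and Section~\ref{sec:cont} shows that together they cover the branch. The main theorems are proved in Section~\ref{sec:disc}.

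Theorem~\ref{thm:known}(1) is computer-assisted. The new arguments need no numerical solution of \eqref{eq:x}, but they end in several inequalities for explicit functions of one variable. The relevant values are in Appendix~\ref{sec:app}.

\section{An Adjoint Approach}\label{sec:adj}

Fix a SOPS $x$, let $\av{\cdot}$ be the mean over a period, and put $\omega=2\pi/p$ and $\vartheta=\omega r$. Averaging $x'$ and $N'$ gives
\begin{equation}\label{eq:means}
\av N=\av{N\,N(\cdot-r)}=1.
\end{equation}
The operator $\cL y=y'+(Ny)(\cdot-r)$, from $p$-periodic $C^1$ functions to $p$-periodic continuous functions, is Fredholm of index zero, and $\cL x'=0$. The annihilator of its range consists of the $p$-periodic solutions of
\begin{equation}\label{eq:z}
z'(t)=N(t)z(t+r).
\end{equation}

\begin{definition}
A SOPS is \emph{degenerate} if \eqref{eq:z} has a nonzero $p$-periodic solution with $\av{z'x'}=0$.
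\end{definition}

\begin{lemma}\label{lem:ift}
Near a nondegenerate SOPS the map $r\mapsto p$ is injective and has a $C^1$ inverse $r(p)$. Moreover $\ker\cL$ is spanned by $x'$, the function $x''$ is not in the range of $\cL$, and $x'-(p\,r'(p)-r)x''$ is in the range.
\end{lemma}

\begin{proof}
Write $x(t)=U(\omega t)$, so that $\omega U'+e^{U(\cdot-\vartheta)}-1=0$. The derivative of the left side in $(U,\vartheta)$ is $(y,\delta)\mapsto\cL y+\delta x''/\omega$. It has index one, and it is onto by nondegeneracy, so its kernel is spanned by $(x',0)$. After imposing $U(0)=0$, the implicit function theorem gives a locally unique $C^1$ solution $(U,\vartheta)$ as a function of $p$. Differentiating in $p$ gives $\cL y-x'/p+(r'-r/p)x''=0$ for some $y$.
\end{proof}

\begin{theorem}[See {\cite[Section 5]{MN}} and \cite{MS}]\label{thm:floq}
Let $b$ be continuous, positive and periodic. List the Floquet multipliers of $y'(t)=-b(t)y(t-r)$ with multiplicity as $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Then $|\lambda_{2j}|>|\lambda_{2j+1}|$ and $\lambda_{2j-1}\lambda_{2j}>0$ for all $j$. A nonzero real Floquet solution has simple zeros spaced more than $r$ apart if and only if it belongs to $\lambda_1$ or $\lambda_2$.
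\end{theorem}

\begin{lemma}\label{lem:z}
Let $z\ne0$ be a $p$-periodic solution of \eqref{eq:z}, and put $\phi(x)=e^{-x}-1+x$. Then $\av{z'\phi(x)}=\av{z'x'^2}=0$, and $z'$ has exactly two zeros per period, both simple.
\end{lemma}

\begin{proof}
The identities follow by pairing $z$ with $\cL x=(N\phi(x))(\cdot-r)$ and $\cL x''=-(Nx'^2)(\cdot-r)$.

The zeros of $x'$ are more than $r$ apart, so $1\in\{\lambda_1,\lambda_2\}$. In reversed time \eqref{eq:z} is an equation as in Theorem~\ref{thm:floq} with the same multipliers. Hence the zeros of $z$ are simple and more than $r$ apart. The quantity
\[
z(t)x'(t)-\int_{t-r}^tz(w+r)N'(w)\,dw
\]
is constant, and we may assume that it is nonnegative. At a zero $t$ of $z$, the factor $z(w+r)$ has the sign of $z'(t)$. Therefore $z'(t)>0$ at a zero in $[2r,q+r]$, and $z'(t)<0$ at a zero in $[q+2r,p+r]$.

Each of these two intervals thus contains at most one zero, as does each of the two remaining intervals of length $r$. Four zeros would force the first and third intervals to carry crossings of the same direction, which is impossible. Since $\av{Nz(\cdot+r)}=0$, there are exactly two. By \eqref{eq:z} the same holds for $z'$.
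\end{proof}

\section{A Priori Bounds on SOPS to Wright's Equation}\label{sec:bounds}

Write $N(t)=\sum N_ne^{in\omega t}$ and $b_n=|N_n|$.

\begin{lemma}\label{lem:gamma}
For all $n\geq1$, $b_n\le\Gamma_n(\omega):=(\pi n\omega/\sinh\pi n\omega)^{1/2}$.
\end{lemma}

\begin{proof}
The positive function $g(u)=N(\log u)/u$ satisfies $g'(u)=-e^{-r}g(u)g(e^{-r}u)$. By induction it is completely monotone. Bernstein's theorem gives $g(u)=\int e^{-u\xi}\mu(d\xi)$ with $\mu\ge0$, and $\mu\{0\}=0$ because $g(\infty)=0$. Let $m$ be the image of $\mu(d\xi)/\xi$ under $w=-\log\xi$. Then
\[
N(t)=\int\exp(t-w-e^{t-w})\,m(dw).
\]
By uniqueness of $\mu$ the measure $m$ is $p$-periodic, and by \eqref{eq:means} it has mean one. Hence $b_n\le|\Gamma(1-in\omega)|=\Gamma_n(\omega)$.
\end{proof}

For $\omega\ge\omega_0:=0.7139$ this gives
\begin{equation}\label{eq:G}
\begin{gathered}
b_1\le0.694,\quad b_2\le0.318,\quad b_3\le0.127,\quad b_4\le0.0478,\quad b_5\le0.0174,\quad b_6\le0.00621,\\
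\sum_{n\ge7}b_n\le0.0034,\qquad H:=\Big(\sum_{n\ge5}nb_n^2\Big)^{1/2}<0.0423\,e^{-7.1(\omega-\omega_0)}.
\end{gathered}
\end{equation}

In all Fourier computations we translate time so that $\beta:=N_1\ge0$, and we put
\[
s=b_2,\qquad F=\beta^2/s,\qquad\sigma=\pp-\vartheta,\qquad c_j=\cos(j\vartheta/2).
\]
The equation $N'=N(1-N(\cdot-r))$ and the identity \eqref{eq:means} become
\begin{gather}
D_nN_n=\sum_{j=1}^{n-1}c_{n-2j}N_jN_{n-j}+2\sum_{j\ge1}c_{n+2j}\overline{N_j}N_{n+j}\qquad(n\ge1),\label{eq:Fn}\\
\sum_{n\ge1}b_n^2\cos n\vartheta=0,\label{eq:F0}
\end{gather}
where $D_n=-in\omega e^{in\vartheta/2}-e^{-in\vartheta/2}$. Explicitly,
\begin{gather*}
|D_1|^2=(\cos\sigma-\omega)^2+\sin^2\sigma,\qquad D_2=2\omega e^{-i\sigma}+ie^{i\sigma},\\
D_3=e^{i\pi/4}(3\omega e^{-3i\sigma/2}+e^{3i\sigma/2}),\qquad D_4=4i\omega e^{-2i\sigma}+e^{2i\sigma},\\
c_1=\cos(\tfrac\pi4-\tfrac\sigma2),\quad c_2=\sin\sigma,\quad c_3=-\cos(\tfrac\pi4+\tfrac{3\sigma}2),\\
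c_4=-\cos2\sigma,\quad c_5=-\cos(\tfrac\pi4-\tfrac{5\sigma}2),\quad c_6=-\sin3\sigma .
\end{gather*}
For short periods we work under the condition
\begin{equation}\tag{S}\label{S}
\omega\ge\omega_0,\qquad0\le\sigma\le0.23,\qquad H\le0.3s.
\end{equation}
Since $r>\pp$, its first two parts imply
\[
\omega<1,\quad|D_3|\ge2.98,\quad|D_4|\ge3.02,\quad\arg D_3\in[34.7^\circ,45^\circ],\quad\arg D_4\in[54^\circ,76^\circ],\quad|c_7|\le0.71.
\]

\begin{lemma}\label{lem:S}
Under \eqref{S} we have $s>0$, $0<\sigma<0.23$, $H<0.3s$, and $|N_4-N_2^2/D_4|\le0.06s$. Moreover
\begin{gather*}
\sin\sigma\le S(s):=s\max\{0.65,\,0.6+0.325s\},\qquad F\ge F_0(s):=1.595-1.31s^2,\\
\re N_2\ge k_0(s):=s(0.79+0.25s),
\end{gather*}
and if $s\le0.23$ then
\begin{equation}\label{eq:D1}
|D_1|\le s\big(2\cos(\tfrac\pi4+\tfrac{3\sigma}2)+1.21s+0.031\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{1. The third and fourth modes.} For $n\ge5$ we have $b_n\le H/\sqrt5\le0.135s$. With \eqref{eq:G}, the cases $n=3,4$ of \eqref{eq:Fn} give
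\[
2.96b_3\le1.13s+1.4b_4,\qquad3.01b_4\le0.451s+0.33b_3.
\]
Hence $b_3\le0.48s$ and $b_4\le0.21s$. If $s=0$, the case $n=2$ then makes $N$ constant, so $s>0$.

Put $\epsilon=\min\{0.015,\,4.5\cdot10^{-5}/s^2\}$, so that $\sum_{n\ge6}b_n^2\le\epsilon s^2$. By \eqref{eq:F0},
\begin{equation}\label{eq:sig}
0<s^2\cos2\sigma-b_4^2-\tfrac15H^2\le\beta^2\sin\sigma\le s^2(\cos2\sigma+\epsilon)+b_3^2\sin3\sigma\le1.08s^2.
\end{equation}
Thus $\sigma>0$ and $\beta\sin3\sigma\le3s\sqrt{1.08\sin\sigma}$. The case $n=4$ now gives
\[
|N_4-N_2^2/D_4|\le s\,\frac{0.667\sin\sigma+0.109\sqrt{\sin\sigma}+0.016}{(1+16\omega_0^2+8\omega_0\sin4\sigma)^{1/2}}\le0.06s,
\]
so $b_4\le s(s/3.02+0.06)\le0.166s$. The case $n=3$ reads
\begin{equation}\label{eq:N3}
D_3N_3=2\beta(c_1N_2+c_5N_4)+e_3,\qquad|e_3|\le0.035s.
\end{equation}
Hence $b_3\le(0.638\beta+0.012)s$ and $b_3^2\le(0.41\beta^2+0.011)s^2$. Inserting this in \eqref{eq:sig},
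\begin{equation}\label{eq:II}
\sin\sigma\le\frac sF(\cos2\sigma+0.011\sin3\sigma+\epsilon)+0.41s^2\sin3\sigma.
\end{equation}

\emph{2. The second mode.} Let $Z=\beta^2/N_2$, so that $|Z|=F$. Substituting \eqref{eq:N3} into the case $n=2$ gives
\begin{equation}\label{eq:Z}
Z=D_2+W\beta^2+\Big(2\overline{N_2}\sin3\sigma+\frac{4\beta^2c_5\cos2\sigma}{D_3}\Big)\frac{N_4}{N_2}+e_2,\qquad W=\frac{4c_1\cos2\sigma}{D_3}.
\end{equation}
Here $|e_2|\le0.0355$, $|4c_5\cos2\sigma/D_3|\le1.18$, $|W|\le0.96$ and $|\partial_\omega W|\le1$. In particular
\[
|Z-D_2-W\beta^2|\le0.196\beta^2+0.32\sigma+0.036 .
\]

Let $\gamma=e^{-0.3i}$. As $\omega$ increases, the real part of $\gamma(D_2+W\beta^2)$ increases and its imaginary part decreases. At $\omega=\omega_0$,
\begin{align*}
\re\gamma D_2&=1.4278\cos(\sigma+0.3)+\sin(0.3-\sigma),&\re\gamma W&\ge0.42+0.53\sigma,\\
\im\gamma D_2&\le0.534-\sigma,&\im\gamma W&\le-0.76.
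\end{align*}
Also $\im\gamma D_2\ge-0.014$ for $\omega<1$. It follows that
\begin{equation}\label{eq:arg}
\re\gamma Z\ge1.19,\qquad-0.69\le\im\gamma Z\le0.57-0.56\beta^2,
\end{equation}
and so $\arg Z\in[-13^\circ,43^\circ]$.

Now replace $N_4/N_2$ in \eqref{eq:Z} by $N_2/D_4$, which changes this factor by at most $0.06$. The first resulting term is $2s^2\sin3\sigma/D_4$, and $\gamma$ times it has real part at least $-0.0025$. The second is a positive multiple of $-N_2/(D_3D_4)$, and $\gamma$ times it has argument in $[-2^\circ,88^\circ]$. Using $\beta^2=Fs\ge s\re\gamma Z$, we obtain
\begin{equation}\label{eq:I}
F\ge\re\gamma Z\ge G(\sigma,s):=\frac{1.4278\cos(\sigma+0.3)+\sin(0.3-\sigma)-0.12s\sin3\sigma-0.038}{1-(0.349+0.53\sigma)s}.
\end{equation}

\emph{3. Elimination.} Replace $F$ by $G(\sigma,s)$ in \eqref{eq:II}. The right side then has $\sigma$-derivative less than $1/2$, and the inequality fails at $\bar\sigma=\arcsin S(s)$ (Appendix~\ref{sec:app}). Hence $\sigma\le\bar\sigma<0.23$. Since $G$ decreases in $\sigma$, we get $\re\gamma Z\ge G(\bar\sigma,s)\ge F_0(s)$. By \eqref{eq:arg},
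\[
\re N_2=s\cos\arg Z\ge s\cos\Big(0.3+\arctan\frac{0.57-0.56F_0s}{F_0}\Big)\ge k_0(s).
\]

\emph{4. The first mode.} Let $s\le0.23$. Then $\sigma\le0.156$, $\beta^2\ge1.52s$, $|c_5|\le0.923$ and $b_4\le0.137s$, and \eqref{eq:N3} gives $b_3\le(0.58\beta+0.012)s$. Divide the case $n=1$ of \eqref{eq:Fn} by $\beta s$. The terms with $j=1,2,3,4$ and the sum over $j\ge5$ are respectively at most
\[
2|c_3|,\qquad1.08s+0.0087,\qquad0.12s+0.001,\qquad0.011,\qquad0.0102 .
\]
This proves \eqref{eq:D1}.

\emph{5. The tail.} If $s\ge0.141$ then $H<0.3s$ by \eqref{eq:G}. Otherwise $1-\omega\le|D_1|\le1.62s$, and \eqref{eq:G} gives $H\le0.0056e^{11.51s}$. This is less than $0.3s$ on $[0.03,0.141]$, by convexity and the values at the endpoints.

Finally let $s\le0.03$. Then $\omega\ge0.95$, and $F\le3$ by \eqref{eq:Z}. So $\beta\le0.3$, $b_3\le0.21s$, $b_4\le0.07s$ and $\sum_{j\ne0}b_j\le0.74$. For $n\ge5$ we have $|D_n|\ge n\omega-1\ge1.67\sqrt n$, and every product in \eqref{eq:Fn} has an index at least $3$. Young's inequality gives $1.67H\le1.48(b_3^2+b_4^2+H^2/5)^{1/2}\le0.39s$.
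\end{proof}

We turn to long periods, and return to the normalization $x(0)=0$. Put
\[
M=x(r),\qquad R=e^{M+1},\qquad Q=e^r,\qquad\tau(u)=\int_0^uN,\qquad\tau_-(u)=\int_0^uN(w-r)\,dw,
\]
and let $\kappa\in(0,1)$ solve $1-\kappa=e^{-\kappa r}$. Integrating \eqref{eq:x} gives
\begin{equation}\label{eq:int}
x(u)=u-\tau_-(u),\qquad x(r+u)=M+u-\tau(u),\qquad N(r+u)=\tfrac Re\,e^{\tau_-(u)-\tau(u)}\tau'(u).
\end{equation}
We often use $x'\le1$. In particular $N(t-r)\ge N(t)/Q$ for all $t$, and $N(r+v)\ge Re^ve^{-e^v}$ for $v\ge0$. Our second condition is
\begin{equation}\tag{L}\label{L}
r\ge1.877,\qquad R\ge7,\qquad N\le1-\kappa\ \text{ on }[-2r,-r].
\end{equation}
For $r\ge1.877$ we have $\kappa\ge0.759$, $r(1-\kappa)\le0.46$ and $(1-\kappa)Q\le1.6$.

\begin{lemma}\label{lem:L}
Under \eqref{L} the following hold.
\begin{enumerate}
\item $x'\ge\kappa$ on $[-r,0]$, $N(-r)<1-\kappa$, and $1-1/Q\le r-M\le1$. In particular $Q\le R$.
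\item For $v\ge0$, $\ -x(2r+v)\ge X(v):=R(1-e^{-e^v})-2\log R-v+0.13$.
\item $r+1<q\le2r-0.42$ and $p-4r\ge R+0.49-4\log R$.
\item For $v\ge0$, $\ -x(3r+v)\ge1.56+(R-7)/2-v$.
\item $-x(q+2r)\ge0.45+(R-7)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The bound on $x'$ is immediate, and $x'\not\equiv\kappa$ on $[-r,0]$. So $e^t\le N(t)\le e^{\kappa t}$ there, with $N(-r)<e^{-\kappa r}$. Now use $r-M=\int_{-r}^0N$.

2. For $w\in[-r,0]$, \eqref{eq:int} gives $N(w)\ge e^w(1+(1-e^w)/Q)$. Hence $-\tau(u)\ge y+y^2/(2Q)$ for $u\in[-r,0]$ and $y=1-e^u$. Therefore
\[
\tau(r)\ge\frac Re\int_0^{1-1/Q}e^y\Big(1+\frac{y^2}{2Q}\Big)dy\ge R-\frac Re-0.868\frac RQ.
\]
The last step uses $\int_0^1y^2e^y\,dy=e-2$, the bound $y^2e^y\le ey$ on $[1-1/Q,1]$, and the cubic Taylor bound for $e^{-1/Q}$. Also $\tau(r+v)-\tau(r)\ge R(e^{-1}-e^{-e^v})$. The claim follows from \eqref{eq:int}, because $\lambda=R/Q$ lies in $[1,1.17]$, where $1+\log\lambda-0.868\lambda\ge0.13$.

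3. We have $x(r+1)\ge M-(e-2)>0$. Since $x'\ge1-R/e$, also $2r-q\ge X(0)/(R/e-1)\ge0.42$. From $\tau_-\ge\tau/R$ and \eqref{eq:int},
\begin{equation}\label{eq:mass}
\int_r^{r+u}N\ge\frac Re\cdot\frac{1-e^{-(1-1/R)\tau(u)}}{1-1/R}\qquad(u\ge0).
\end{equation}
Condition \eqref{L} gives $p-2r>q$, so $\tau(p-2r)\ge\tau(r+1)\ge R(e^{-1/Q}-e^{-e})\ge0.79R$. As $0.79(R-1)\ge2\log R$, we get $\int_r^{p-r}N\ge(R+1)/e$. Finally $p=\int_{-r}^{p-r}N$, and $\int_{-r}^rN=2r-x(2r)\ge2r+X(0)$.

4. We have $-x(3r+v)=-x(2r)-r-v+\int_r^{2r+v}N$ and $\tau(r)\ge M+r+X(0)\ge3.48$. Apply \eqref{eq:mass} with $\tau\geq3.48$ and $r\le\log R$. Apart from the term $-v$, the resulting bound exceeds $1.56$ at $R=7$ and has $R$-derivative greater than $1/2$.

5. We have $x(q+2r)=x(q+r)+r-\int_q^{q+r}N$. Here $x(q+r)\le-X(\log3)$ and $N(q+u)\ge e^{-(R/e-1)u}$. The resulting bound is weakest when $r=\log R$. It then exceeds $0.45$ at $R=7$ and has $R$-derivative greater than $1/3$.
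\end{proof}

\begin{lemma}\label{lem:Lopen}
If \eqref{L} holds and $p\ge8.8$, then $R>7$ and $N<1-\kappa$ on $[-2r,-r]$.
\end{lemma}

\begin{proof}
On $[q,p]$ the function $N$ first decreases and then increases. For the second claim it therefore suffices to show $-x(p-2r)>\kappa r$ when $p-2r<q+r$. In that case $-x(p-2r)\ge X(v)$ for every $v\in[0,p-4r]$.

If $7\le R\le8.31$, take $v=8.8-4\log R$. Then $X(v)\ge1.77$, while $\kappa r\le1.75$ because $r\le\log8.31$. If $R\ge8.31$, Lemma~\ref{lem:L}(3) allows $v=0.33$. Then $X(v)\ge1.8+(R-8.31)/2$, while the value of $\kappa r$ at $r=\log R$ has $R$-derivative less than $0.16$.

Now suppose $R=7$, so that $r\le1.946$. We bound $\int_{-r}^{8.8-r}N$ in five pieces.
\begin{itemize}
\item $\int_{-r}^0N=r-M\le r-0.945$.
\item By \eqref{eq:int} and $N(t)\le e^{0.759t}$ on $[-r,0]$,
\[
\tau(r)\le\frac7e\int_0^{1.946}\exp\Big(\frac{1-e^{-0.759v}}{0.759}-v\Big)dv\le3.70.
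\]
\item On $[0,r]$ the ratio $\tau_-'/\tau'$ has logarithmic derivative $N(u-r)-N(u-2r)$. This is positive wherever the ratio is at least $0.286$. So $\tau_--0.286\tau$ attains its maximum at an endpoint. Its value at $r$ is at most $r-M-0.286(r+M+X(0))<0$. Hence $\tau_-\le0.286\tau$, and \eqref{eq:int} gives $\int_r^{2r}N\le\frac7e(1-e^{-0.714\cdot3.7})/0.714\le3.36$.
\item $\int_{2r}^{2r+1.8}N\le\int_0^{1.8}e^{-X(v)}dv\le0.44$.
\item On the remaining interval, of length $7-3r$, we have $N\le\max\{e^{-X(1.8)},N(-r)\}\le0.242$.
\end{itemize}
The sum is at most $8.249+0.274r<8.8$. Thus $x(8.8)>0$, contradicting $q<8.8\le p$.
\end{proof}

\section{Excluding Degeneracy}\label{sec:nondeg}

For short periods we use an energy identity in the spirit of frequency-domain stability criteria.

\begin{proposition}\label{prop:S}
A SOPS satisfying \eqref{S} is nondegenerate.
\end{proposition}

\begin{proof}
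\emph{1. An energy identity.} We use the inner product $(f,g)=\av{Nfg}$ and its norm. Suppose that $z$ witnesses degeneracy, put $\zeta=z(\cdot+r)$, and normalize $\|\zeta\|=1$. Since $N\zeta=z'$, the function $\zeta$ is orthogonal to $1$ and $x'$. If $\Phi_n$ are the Fourier coefficients of $z'$, then
\[
1=\av{z(\cdot+r)z'}=2\sum_{n\ge1}w_n|\Phi_n|^2,\qquad w_n=\frac{\sin n\vartheta}{n\omega}.
\]
With $\tilde\omega=\omega/\cos\sigma$ we have $w_1=1/\tilde\omega$, $0<w_2=\sin\sigma/\tilde\omega\le s$, and $w_3,w_4\le0$.

Let $Y$ be the real function with coefficients $Y_n=w_n\Phi_n$ for $n=1,2$, $Y_n=\Phi_n/(n\omega)$ for $n\ge5$, and $Y_0=Y_3=Y_4=0$. Write its first harmonic as $\sqrt2(u\cos\omega t+v\sin\omega t)$. Put $\xi=\sqrt2|Y_2|$ and $\eta=(2\sum_{n\ge5}n\omega|Y_n|^2)^{1/2}$. Then
\[
\Sigma:=(\zeta,Y)=\tilde\omega(u^2+v^2)+\xi^2/w_2+\eta^2\ge1.
\]
Define
\[
f=\sqrt2(\cos\omega t-\beta),\qquad g=\sqrt2\sin\omega t-\frac{(\sqrt2\sin\omega t,x')}{\|x'\|^2}\,x'.
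\]
Let $h$ and $y$ be the parts of $Y$ with $|n|=2$ and $|n|\ge5$, each projected orthogonally to $1$. By Cauchy--Schwarz, $\Sigma\le\Sigma^2\le\|uf+vg+h+y\|^2$. We reach a contradiction by proving
\begin{equation}\label{eq:goal}
\|uf+vg+h+y\|^2<\Sigma .
\end{equation}

\emph{2. The low modes.} Write $N_2=k+il$ and $\nu=2\omega^2\beta^2/\|x'\|^2$. Using $Nx'=N'$, we find
\[
\|f\|^2=1+k-2\beta^2,\qquad\|g\|^2=1-k-\nu,\qquad(f,g)=-l.
\]
Since $|1-1/D_4|\le1$, Lemma~\ref{lem:S} gives
\[
\|h\|^2\le(1-s^2+|N_4-N_2^2|)\,\xi^2\le(1+0.06s)\xi^2.
\]
Moreover $\|x'\|^2=2\sum n\omega b_n^2\sin n\vartheta\le2\omega(\beta^2\cos\sigma+2s^2\sin2\sigma+H^2)$. Hence
\begin{equation}\label{eq:nu}
\nu_0:=\frac{\omega_0}{(1.009+4sS/F_0)\cos\bar\sigma}\le\nu\le1-k_0,
\end{equation}
where $\bar\sigma=\arcsin S(s)$ as before.

\emph{3. The high modes.} Apply Schur's test, pairing the bounds $1,\Gamma_1,\Gamma_1,\Gamma_2,\Gamma_2,\dots$ with $\frac15,\frac16,\frac17,\dots$ by rearrangement. Indices of opposite sign contribute less than $10^{-4}$, so
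\[
\|y\|^2\le\frac{\eta^2}\omega\sup_{|n|\ge5}\sum_{|j|\ge5}\frac{b_{n-j}}{|j|}\le\frac{0.526}{\omega_0}\eta^2\le0.737\eta^2 .
\]
For a sequence $a_n$ let $|a_n|_*^2=\sum_{n\ge5}a_n^2/(n\omega)$. Computing the Fourier coefficients of $Nf$, $Ng$ and $Nh$ gives $|(uf+vg+h,y)|\le(a_1|u|+a_2|v|+a_3\xi)\eta$, where
\begin{gather*}
a_1=|b_{n-1}+b_{n+1}+2\beta b_n|_*,\qquad a_2=|b_{n-1}+b_{n+1}+\nu nb_n/\beta|_*,\\
a_3=|b_{n-2}+b_{n+2}+2sb_n|_*.
\end{gather*}
Lemma~\ref{lem:gamma} gives $a_3\le0.08$. Put $H_0=\min\{0.0423,0.3s\}$ and
\begin{gather*}
a_0=\big(0.281s^2(s/3.02+0.06)^2+0.047H_0^2\big)^{1/2}+0.217H_0,\\
\epsilon_1=9.51(a_0+0.33H_0)^2,\qquad\epsilon_2=9.51\Big(a_0+\frac{1.19H_0(1-k_0)}{\sqrt{F_0s}}\Big)^2 .
\end{gather*}
Then $|b_{n-1}|_*+|b_{n+1}|_*\le a_0$, and so $9.51a_j^2\le\epsilon_j$ for $j=1,2$. We complete the square in $\eta$, using the gap $1-0.737=0.263$, and apply $(A_1+A_2+A_3)^2\le2.5A_1^2+2.5A_2^2+5A_3^2$. This gives
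\[
\|uf+vg+h+y\|^2\le\|uf+vg+h\|^2+\epsilon_1u^2+\epsilon_2v^2+0.122\xi^2+\eta^2 .
\]
If $u=v=\xi=0$, then \eqref{eq:goal} already follows from the bound on $\|y\|$.

\emph{4. Reduction to a $2\times2$ matrix.} Let $c=1+0.2s$ and $\mu=cw_2<1$. Then
\[
\|uf+vg+h\|^2\le\frac{\|uf+vg\|^2}{1-\mu}+\frac{\|h\|^2}\mu .
\]
The terms in $\xi$ are strictly dominated by $\xi^2/w_2$, because $(1+0.06s)/c+0.122s<1$. Put $\Delta=1-\tilde\omega+c\sin\sigma$, so that $(1-\mu)\tilde\omega=1-\Delta$. It remains to show that
\begin{equation}\label{eq:mat}
\begin{pmatrix}2\beta^2-\Delta-\epsilon_1-k&l\\l&\nu-\Delta-\epsilon_2+k\end{pmatrix}
\end{equation}
is positive definite.

We bound $\Delta$ in two ways. The first is $\omega\ge\omega_0$. The second combines \eqref{eq:D1} with the Cauchy--Schwarz estimate $1-\tilde\omega+0.4\sin\sigma\le(\sec^2\sigma+0.16)^{1/2}|D_1|$. Both bounds increase with $\sigma\le\bar\sigma$ in the ranges below, so $\Delta\le\Delta_0$, where
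\[
\Delta_0=\begin{cases}
s(\sec^2\bar\sigma+0.16)^{1/2}\big(2\cos(\frac\pi4+\frac{3\bar\sigma}2)+1.21s+0.031\big)+(c-0.4)S,&s\le0.23,\\[2pt]
1-\omega_0\sec\bar\sigma+cS,&s>0.23.
\end{cases}
\]
Put $m_1=2F_0s-\Delta_0-\epsilon_1$ and $m_2=\nu_0-\Delta_0-\epsilon_2$. These are explicit functions of $s$ alone, and on $(0,0.318]$ they satisfy (Appendix~\ref{sec:app})
\begin{equation}\label{eq:final}
m_1>s,\qquad m_2>0,\qquad d:=(m_1-k_0)(m_2+k_0)-(s^2-k_0^2)>0 .
\end{equation}
Since $l^2=s^2-k^2$, the expression $(m_1-k)(m_2+k)-l^2$ is affine in $k$. By \eqref{eq:final} it is positive at $k=k_0$ and at $k=s$, hence in between. So \eqref{eq:mat} is positive definite.
\end{proof}

For long periods we build a function that is orthogonal to $z'$ and has the same sign changes. Arguments of this type are familiar from nondegeneracy proofs such as \cite{FL}. Our use of $\cL x$ is an infinitesimal form of the scaling comparison in \cite{Cao,Kr}.

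\begin{proposition}\label{prop:L}
A SOPS satisfying \eqref{L} is nondegenerate.
\end{proposition}

\begin{proof}
Write $A=N(t-r)$ and $B=N(t-2r)$, so that $x'=1-A$ and $x''=A(B-1)$. Define
\[
K=\frac4{R-0.8},\qquad\Psi=x'^2+K\phi(x),\qquad C=\av{N\Psi},\qquad P=K(e^{-x}-1).
\]
Then $\Psi'=x'(2x''-P)$. Steps 1--6 prove that for all $t$,
\begin{equation}\label{eq:star}
\Lambda:=(\Psi-C)x''-\Psi'x'=x'^2(P-x'')+(K\phi(x)-C)x''>0 .
\end{equation}

\emph{1. Concavity of the positive arc.} On $[0,q]$ we have $x''<0$. With $y=1-e^{-x}=\phi'(x)$, we claim that
\begin{equation}\label{eq:conc}
|x''|(1+Ky/2)\ge Ky\ \text{ on }[0,r],\qquad|x''|\ge Ky\ \text{ on }[r,q].
\end{equation}

On $[0,r]$ we have $|x''|\ge\kappa A$. Also $A/N=Q^{-1}\exp\int_{t-2r}^{t-r}N\ge(1+0.846A)/Q$, that is, $A(Q(1-y)-0.846)\ge1$. Maximizing a quadratic in $y$, we see that it suffices to have $4\kappa Q\ge K(Q-1.22)^2$. This holds because
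\[
\kappa Q(R-0.8)\ge(Q-1.6)(Q-0.8)\ge(Q-1.22)^2.
\]

On $[r,q]$ we have $Ky\le K(1-e/R)<0.4$ and $B\le e^{-0.42\kappa}<0.73$. If $B\le0.6$, then $|x''|\ge0.4$ since $A\ge1$. Otherwise $M-\log A=\int_{t-2r}^0(1-N)\le(1-B)|\log B|/\kappa\le0.27$. Then $A\ge1.9$, and again $|x''|\ge0.4$.

\emph{2. We have $K\phi(M)<C\le1.39$.} Let $I=\av{Nx'^2}$. By \eqref{eq:means} and $B\ge A/Q$,
\[
I=-\av{Nx''}=1-\av{NAB}\le1-\av{NA^2}/Q=1-(1+I)/Q .
\]
Also $\av{N\phi(x)}=\av{Nx}\le M$. Hence $C\le\frac{R-1}{R+1}+\frac{4(\log R-1)}{R-0.8}\le1.39$.

For the lower bound we show that $\Psi\ge\Psi(r)=K\phi(M)$ everywhere. On $[0,q]$ this follows from \eqref{eq:conc}, and $\Psi$ increases strictly on $[q,2r]$. Where $x\le-M$ we have $\phi(x)\ge\phi(M)$. Since $X(\log1.3)>M$ and $x(-r)\le-\kappa r<-M$, all other times lie in $[2r,2r+\log1.3]$ or in $[p-r,p]$. There $x'^2\ge\kappa^2>0.26>K\phi(M)$.

\emph{3. The interval $[0,q]$.} By Step 2 and convexity, $C-K\phi(x)>Ky(M-x)$. On $[0,r]$ we have $0<A'\le A\le1$, so $M-x=\int_t^r(1-A)\ge x'^2/2$. Now \eqref{eq:star} follows from \eqref{eq:conc}.

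\emph{4. The intervals $(q,2r]$ and $[q+2r,p)$.} Here $x''\le0$, $x'\ne0$, $P>0$ and $K\phi(x)-C<P$. It therefore suffices to show that $|x''|\le x'^2$ wherever $K\phi(x)>C$. On the second interval this holds because $A\le1-\kappa\le0.241$.

On the first interval, $K\phi(x)>C$ forces $x<-1/2$, so $M-x>1$. Since $x'$ decreases on $[0,r]$, for $t<2r$ we get
\[
1<M-x(t)=\int_0^{t-r}(N-1)\le\frac{A-1-\log A}{1-B}\le\frac{(A-1)^2}{A(1-B)}=\frac{x'^2}{|x''|}.
\]

\emph{5. The interval $(2r,q+r]$.} On $(2r,q+2r)$ we have $x''>0$. By Step 2 it suffices to prove there that
\[
T:=K\phi(x)+x'^2(P/x''-1)>1.39 .
\]
Each lower bound for $-x$ used below has $R$-derivative at least $1/3$, while $K'/K\ge-1/6.2$. The corresponding lower bounds for $P/R$ and $K\phi(x)$ therefore increase with $R$. For the bound of Lemma~\ref{lem:L}(4), so does the lower bound for $P/(R/e-1)$. The lower bounds for $x'^2$ increase as well. Thus the numerical inequalities in Steps 5 and 6 need only be checked at $R=7$.

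Let $t=2r+v\le q+r$ and $y=\min\{e^v,(3+\sqrt5)/2\}$. From $x'\le1$ we get $B\le e^v$ and $M-\log A=\int_0^v(N-1)\ge B-1-\log B$. Hence
\begin{equation}\label{eq:xpp}
x''\le RB(B-1)e^{-B}\le Ry(y-1)e^{-y}\le0.31R .
\end{equation}
Also $-x\ge X:=X(\log y)$, and these bounds give $P\ge1.3x''$. If $y\ge2$ then $T\ge K\phi(-X)\ge1.5$. If $y\le2$ then $A\ge Rye^{-y}$, and
\begin{equation}\label{eq:T1}
T\ge K\phi(-X)+(Rye^{-y}-1)^2\Big(\frac{K(e^X-1)}{Ry(y-1)e^{-y}}-1\Big)\ge1.55 .
\end{equation}

\emph{6. The interval $(q+r,q+2r)$.} Write $t=3r+v$, so that $A=N(2r+v)<1$ and $x''\le A(R/e-1)$. If $v\le0$ then $x(t)\le x(3r)$. Lemma~\ref{lem:L}(4) then gives $P\ge x''$ and $K\phi(x)\ge1.41$.

If $0\le v\le0.6$, put $Y=1.56+(R-7)/2-v$ and $a=e^{-X(v)}\ge A$. Then
\begin{equation}\label{eq:T2}
T\ge K\phi(-Y)+(1-a)^2\Big(\frac{K(e^Y-1)}{a(R/e-1)}-1\Big)\ge1.6 .
\end{equation}

If $v\ge0.6$, put $a=e^{-X(0.6)}$ and $w=q+2r-t$. Then $N(\cdot-r)\le a$ on $[t,q+2r]$, so Lemma~\ref{lem:L}(5) gives $-x\ge Y:=0.45+(R-7)/3+(1-a)w$. By \eqref{eq:xpp} we have $|N'|\le0.31R$ on $[r,q]$, so $B-1=N(q-w)-N(q)\le0.31Rw$. Hence
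\begin{equation}\label{eq:T3}
T\ge K\phi(-Y)+(1-a)^2\Big(\frac{K(e^Y-1)}{0.31Raw}-1\Big)\ge1.75 .
\end{equation}
This completes the proof of \eqref{eq:star}.

\emph{7. Counting sign changes.} By \eqref{eq:star} the vector $(\Psi-C,x')$ rotates strictly monotonically. It makes one turn per period, since $x'$ has two zeros. So every nontrivial linear combination of its components has exactly two zeros per period.

By the choice of $C$ there is a periodic $\Xi$ with $\Xi'=-(N(\Psi-C))(\cdot-r)$. Suppose that $z$ witnesses degeneracy. Then $z'$ annihilates $1$ and $x'$, and $\av{z'\Xi}=\av{z'(\Psi-C)}=0$ by Lemma~\ref{lem:z}. Choose a nontrivial combination $h=d_0+d_1x'+d_2\Xi$ that vanishes at the two zeros of $z'$. Its derivative
\[
h'=-\big(N\,(d_1x'+d_2(\Psi-C))\big)(\cdot-r)
\]
has exactly two zeros per period. Hence $h$ changes sign precisely where $z'$ does, contradicting $\av{z'h}=0$.
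\end{proof}

\section{A Continuation Argument}\label{sec:cont}

\begin{theorem}\label{thm:all}
Every SOPS to \eqref{eq:x} is nondegenerate.
\end{theorem}

\begin{proof}
We follow the branch of Theorem~\ref{thm:known}, writing $p(r)$ for its period.

\emph{1. From the Hopf point.} Let $r_0$ be the smallest $r$ with $p(r)=8.8$, and note that $2\pi/8.8>\omega_0$. As $r\downarrow\pp$, the Hopf expansion gives $\sigma\to0$, $s\sim\beta^2/\sqrt5$, and $b_3,b_4,H=O(\beta^3)$. By \eqref{eq:F0} also $\sigma>0$, so \eqref{S} holds near $\pp$. Condition \eqref{S} is closed, and by Lemma~\ref{lem:S} it persists while $p\le8.8$. So it holds on $(\pp,r_0]$, and
\[
r_0\ge\frac{8.8}{2\pi}\Big(\frac\pi2-0.23\Big)>1.877 .
\]

\emph{2. From infinity.} By Theorem~\ref{thm:known}(2) there are arbitrarily large $r$ with $p-q\ge3r$. For these, $N\le N(-r)$ on $[-2r,-r]$, so $-\log N(-r)\ge r(1-N(-r))$. Hence $N(-r)\le1-\kappa$, and then $R\ge Q$ as in Lemma~\ref{lem:L}(1). So \eqref{L} holds at arbitrarily large $r$.

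If \eqref{L} holds with $r\ge2.2$, then $R\ge9$, and Lemma~\ref{lem:L}(3) gives $p>4r\geq8.8$. By Lemma~\ref{lem:Lopen}, condition \eqref{L} persists as $r$ decreases, as long as $p\ge8.8$ and $r>1.877$. Hence there is a largest $r_1$ with $p(r_1)=8.8$, it lies in $[r_0,2.2)$, and \eqref{L} holds on $[r_1,\infty)$.

\emph{3. The junction.} We check \eqref{S} at $r_1$. There $\omega=2\pi/8.8$, and $r_0\le r_1<2.2$ gives $0<\sigma\le0.23$. By \eqref{eq:G} it remains to exclude $s\le0.141$. In that case \eqref{eq:Fn} with $n=3$ gives $b_3\le0.107\beta+0.003$, and with $n=1$ it gives
\[
0.286\beta\le|D_1|\beta\le0.2\beta+0.378b_3+0.002 .
\]
So $\beta<0.1$, and $\max N\le1+2\sum_{n\ge1}b_n<2$. This contradicts $\max N=R/e\ge7/e$.

\emph{4. Back to the Hopf point.} Suppose that \eqref{S} and $p\le8.8$ hold on $[r_2,r_1]$, where $\pp<r_2\le r_1$. By Propositions~\ref{prop:S} and \ref{prop:L}, every SOPS with $r\ge r_2$ is nondegenerate. By Lemma~\ref{lem:ift}, the continuous function $p$ is locally injective on some interval $(r_2-\delta,\infty)$. It is therefore strictly monotone there, and it is increasing because it is unbounded.

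Thus $p<8.8$ just to the left of $r_2$, and by Lemma~\ref{lem:S} condition \eqref{S} also holds there. It follows that \eqref{S} holds on all of $(\pp,r_1]$.
\end{proof}

\section{Discussion}\label{sec:disc}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:period}]
By Theorem~\ref{thm:all} and Lemma~\ref{lem:ift}, the continuous function $p(r)$ is locally injective. It tends to $2\pi$ as $r\downarrow\pp$, and it is unbounded. This proves Theorem~\ref{thm:period}. The inverse $r(p)$ is $C^1$, with $r'(p)\ge0$.

By Theorem~\ref{thm:known}, the periodic orbits of index $k$ at the parameter $\alpha$ correspond bijectively to the solutions $p>2\pi$ of
\[
r(p)+kp=\alpha .
\]
The left side increases strictly from $\pp+2\pi k$ to $\infty$. This gives existence and uniqueness.

Let $k\ge1$. On $p$-periodic functions, the linearization with delay $\alpha$ is the same operator $\cL$. By Lemma~\ref{lem:ift} the multiplier $1$ is geometrically simple. A generalized eigenvector would give a solution $tx'+y$ of the linearized equation with $y$ periodic, that is, $\cL y=-(x'+\alpha x'')$. But Lemma~\ref{lem:ift} shows that, modulo the range of $\cL$,
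\[
x'+\alpha x''\equiv p\,(r'(p)+k)\,x''\not\equiv0 .
\]
So $1$ is algebraically simple. By Theorem~\ref{thm:floq} the multiplier paired with it is positive, and no multiplier outside this pair has modulus one. Hence the orbit is hyperbolic.
\end{proof}

Two related conjectures are not settled here. The first is that $L(\alpha)$ itself is increasing \cite{Ja}, which is stronger than Theorem~\ref{thm:period}. The corresponding degeneracy condition is $\av{zx'}=0$. Near the Hopf point it no longer removes the neutral direction $x'$ from the quadratic form of Proposition~\ref{prop:S}, so that proof does not carry over.

The second is that the global attractor is the closure of the unstable manifold of zero \cite{BCKN}. Theorem~\ref{thm:main} determines the periodic orbits in the attractor, but we have not studied the connections between them.

\appendix
\section{Appendix: Numerical Considerations}\label{sec:app}

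The inequalities deferred to this appendix concern explicit functions of one real variable. They were checked by direct evaluation of the displayed formulas, without interval-arithmetic software. We record rounded values, including those where the margins are smallest.

For Step 3 of Lemma~\ref{lem:S}, let $S_1$ be the right side of \eqref{eq:II} at $\sigma=\bar\sigma$ and $F=G(\bar\sigma,s)$. The required inequalities are $S_1<S$ and $G(\bar\sigma,s)\ge F_0$. The last three rows concern \eqref{eq:final}.
\[
\begin{array}{c|ccccc}
s&0.05&0.15&0.20&0.23&0.318\\\hline
S&0.0325&0.0975&0.1330&0.1552&0.2237\\
S_1&0.0317&0.0970&0.1321&0.1540&0.2228\\
G(\bar\sigma,s)&1.605&1.568&1.544&1.527&1.466\\
F_0&1.592&1.566&1.543&1.526&1.463\\\hline
m_1-s&0.0107&0.0181&0.0181&0.0149&0.0805\\
m_2&0.564&0.275&0.187&0.127&0.023\\
d&0.0115&0.0105&0.0060&0.0012&0.0119
\end{array}
\]
The function $d$ has its only interior local minimum at the switching point $s=0.23$. Its right limit there is $0.0013$, and $d(0.22)=0.0029$, $d(0.24)=0.0035$, $d(0.27)=0.0086$. As $s\to0$ we have $S_1/s\to0.626$, $(m_1-s)/s\to0.24$ and $m_2\to0.71$.

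In Lemma~\ref{lem:Lopen}, the function $X(8.8-4\log R)$ takes the values $1.780$, $1.938$, $1.905$, $1.808$ at $R=7$, $7.5$, $8$, $8.31$, and it is smallest at $R=7$. The two integrals bounded there by $3.70$ and $0.44$ are $3.69$ and $0.43$.

In Proposition~\ref{prop:L}, the upper bound for $C$ has its maximum $1.385$ near $R=9.6$. At $R=7$, the lower bound for $P/x''$ in Step 5 has its minimum $1.34$ near $y=1.85$. The middle expressions in \eqref{eq:T1}--\eqref{eq:T3} at $R=7$ are as follows.
\[
\begin{array}{c|cccccc}
y&1.2&1.4&1.5&1.57&1.8&2\\
\eqref{eq:T1}&2.78&1.68&1.58&1.56&1.66&1.79\\\hline
v&0&0.2&0.4&0.5&0.6&\\
\eqref{eq:T2}&1.89&1.82&1.78&1.72&1.62&\\\hline
w&0.5&0.6&0.7&&&\\
\eqref{eq:T3}&1.84&1.80&1.83&&&
\end{array}
\]
Their minima occur near $y=1.57$, at $v=0.6$, and near $w=0.6$, respectively.

\end{document}
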